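\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bs}{b_{\rm stop}}
\newcommand{\ba}{b_{\rm all}}

\title{Sharp Uniform Error Bounds for Bayesian Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence regions for the maximum of a Gaussian process can be built by inflating the predictive standard deviation until it covers the prediction error on the whole domain. We study how much inflation is needed under adaptive sampling. For every continuous Gaussian process on a compact subset of $\R^p$, observed with or without noise, the factor $\sqrt{2p\log k}$ suffices to first order. Here $k$ is the degree of a polynomial that approximates the sample path to within the predictive standard deviation $s$. The band holds at all iterations simultaneously once $2\log\log(1/s)$ is added under the root. Lower bounds identify the optimal factor, including its leading constant, for a large class of isotropic kernels. This class contains the Mat\'ern and Gaussian kernels, in every dimension and at every noise level.
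\end{abstract}

\section{INTRODUCTION}

An optimizer that stops after a limited number of expensive evaluations should report how far its answer may be from the truth. In Bayesian optimization, such a report can be based on a band that contains the entire objective function. This work concerns the smallest width that the band can have.

Let $f$ be a continuous function on a compact set $\Omega\subset\R^p$, with a maximum point $x_{max}$. We model $f$ as a realization of a Gaussian process $Z$ with variance at most one. An algorithm chooses input points one after another. After $n$ evaluations it holds a predictive mean $\mu_n(x)$ and a predictive standard deviation $\sigma_n(x)$. If $|f-\mu_n|\le b\,\sigma_n$ throughout $\Omega$, confidence regions for $x_{max}$ and $f(x_{max})$ follow at once. We call $b$, which may depend on $\sigma_n(x)$, the \emph{inflation factor}.

\citet{TW} gave an inflation factor that is valid for every algorithm and stopping rule. They assume exact observations and a stationary process whose spectral density has a finite first moment $A_0$. Write $\ell(s)=\log(e/s)$, and let $D$ be the diameter of $\Omega$. Their Theorem 4.1 states that, at a stopping time $T$ and with probability at least $1-e^{-t^2/2}$,
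\begin{equation}\label{eq:TW}
Z(x)-\mu_T(x)\le\sigma_T(x)\sqrt{\ell(\sigma_T(x))}\Big(C\sqrt{p(1\vee\log(A_0D))}+t\Big)\quad\text{for all }x\in\Omega .
\end{equation}
They calibrate the constant $C$ by simulation.

The closest later result is due to \citet[Theorem 3.2]{Zheng}. For noisy observations and a fixed sample size $n$, it shows that the worst-case factor has order $\sqrt{\log\log n}$ for the Gaussian kernel and $\sqrt{\log n}$ for Mat\'ern kernels. It does not cover exact observations or identify leading constants. As noted there, a union bound over the iterations raises the first order to $\sqrt{\log n}$. The discretization bounds of \citet{Srinivas} and \citet{Lederer} also have order $\sqrt{\log n}$, and they carry an additive error. The problem in which $f$ is a fixed element of a reproducing kernel Hilbert space (RKHS) is a different one, and can require much larger factors \citep{HS}.

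In this work, we obtain the following results.
\begin{enumerate}
\item Theorem \ref{thm:main} gives an inflation factor for \emph{every} continuous Gaussian process, with exact or noisy observations. It implies \eqref{eq:TW} with a universal constant, and it has a version that holds at all iterations simultaneously. Theorems \ref{thm:fixed} and \ref{thm:all} give bands with explicit constants.
\item Theorems \ref{thm:lower} and \ref{thm:gauss} show that the leading constants are optimal for a large class of kernels; see Table \ref{tab}. For the Gaussian kernel with exact observations and $p\ge2$, the factor $\sqrt{\ell}$ in \eqref{eq:TW} should be $\sqrt{2p\log\ell}$. For $p=1$ it is not needed at all.
\item In terms of the sample size, the optimal factor over all iterations is $\sqrt{2(p+1)\log\log n}$ for the Gaussian kernel with noise. For Mat\'ern kernels of smoothness $\nu$, its leading term is $\sqrt{2\log n}$ without noise and $\sqrt{\frac{2p}{2\nu+p}\log n}$ with noise.
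\end{enumerate}

Our proofs use several known ideas. Fekete points of a higher degree control the supremum of a polynomial \citep{BBCL}. The determinant-doubling exchange is due to \citet{AK}. Polynomial structure and replicated grid designs are used by \citet{Zheng}, and conditioning on random coordinates to weaken correlations goes back to \citet{Montanari} and \citet{RT}. The main new step is to run the exchange alongside the algorithm, with weights given by $\sigma_n$. This reduces all points and all iterations to a short list of adaptively chosen test points.

Section \ref{sec:pre} fixes the model. Sections \ref{sec:fixed} and \ref{sec:seq} treat fixed designs and sequential sampling. Section \ref{sec:opt} gives the lower bounds, and Section \ref{sec:dis} states what remains open. The proofs are in the Appendix.

\section{PRELIMINARIES}\label{sec:pre}

\subsection{Gaussian Process Regression}

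Throughout, $Z$ is a centered Gaussian process on $\Omega$ with continuous sample paths, scaled so that $\Var Z(x)\le1$. We observe $y_i=Z(x_i)+\tau\varepsilon_i$. The noise level $\tau\ge0$ is known, and the $\varepsilon_i$ are independent standard normal variables, independent of $Z$. For a fixed design $x_1,\dots,x_n$, put
\[
\mu_n(x)=\E[Z(x)\mid y_1,\dots,y_n],\qquad \Delta_n(x)=Z(x)-\mu_n(x),\qquad \sigma_n^2(x)=\Var\Delta_n(x).
\]
The prediction error $\Delta_n$ is a continuous centered Gaussian process, independent of the data. Almost surely it vanishes on the set where $\sigma_n=0$, and we read all bands as having width zero there.

The main theorem needs no further assumption. To evaluate its bound we use the following condition.

\begin{condition}\label{C1}
$Z$ is stationary with unit variance, and its spectral measure $F$ satisfies $\int\|\omega\|^\alpha F(d\omega)<\infty$ for some $\alpha\in(0,1]$.
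\end{condition}

The assumption of \citet{TW}, namely $A_0=\int\|\omega\|_1F(d\omega)<\infty$, is the case $\alpha=1$. A Mat\'ern kernel of smoothness $\nu>0$ has a spectral density comparable to $(1+\|\omega\|)^{-2\nu-p}$, and it satisfies Condition \ref{C1} with $\alpha=\nu\wedge1$. The Gaussian kernel is $e^{-\|x-x'\|^2/2}$. We allow a linear change of coordinates in both families.

\subsection{Bayesian Optimization}

Let $\F_n$ be generated by $y_1,\dots,y_n$ and by a random seed that is independent of $Z$ and of the noise. An \emph{algorithm} is a sequence of points in $\Omega$ such that $x_{n+1}$ is $\F_n$-measurable. This covers all acquisition functions and all batch schemes. Stopping times refer to $(\F_n)$, and $T$ always denotes a finite one.

Given $\F_n$, the error $\Delta_n=Z-\E[Z\mid\F_n]$ has the same law as under the fixed design $x_1,\dots,x_n$. This follows by successive Gaussian conditioning; see \citet[Lemma C.2]{TW} and \citet[Appendix A]{Zheng}. The same is true at $T$, because $\{T=n\}\in\F_n$. The function $\sigma_n$ is continuous, $\F_{n-1}$-measurable, and nonincreasing in $n$.

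\section{ERROR BOUNDS UNDER FIXED DESIGNS}\label{sec:fixed}

We begin with fixed designs, where the role of polynomial approximation is easiest to see.

\subsection{Uniform Error Bound}

Let $\cP_k$ be the space of polynomials in $p$ variables of total degree at most $k$. For a compact set $A\subset\Omega$, define
\[
\|g\|_{A,k}=\inf_{P\in\cP_k}\sup_{x\in A}|g(x)-P(x)|,\qquad E_k(A)=\E\|Z\|_{A,k}.
\]
The number $E_k(A)$ depends only on the prior. Given integers $k,j\ge1$ and a level $s\in(0,1]$, we write
\begin{equation}\label{eq:notation}
m=\binom{jk+p}{p},\qquad M_n=\sup_{x\in A}\frac{|\Delta_n(x)|}{\sigma_n(x)\vee s},
\end{equation}
and we let $\eta$ be any number with $\eta\ge E_k(A)/s$.

\begin{theorem}\label{thm:fixed}
For every fixed design and every $t>0$, with probability at least $1-e^{-t^2/2}$,
\[
M_n\le m^{1/j}\big(\sqrt{2\log(2m)}+\eta\big)+\eta+t .
\]
The same bound holds for $M_T$ under every algorithm and stopping time.
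\end{theorem}

A moderately large $j$ makes $m^{1/j}$ close to one while $\log m$ stays close to $p\log k$. It remains to choose $k$ so that $\eta$ is bounded.

\subsection{Calculating the Degree}

Define
\[
k(s)=\min\{k\ge1:E_k(\Omega)\le s\sqrt p\}.
\]
This is finite for every $s>0$, by the Weierstrass theorem and dominated convergence. The factor $\sqrt p$ only serves to make later constants independent of the dimension. Under Condition \ref{C1}, put
\[
R(s)=\inf\{R\ge0:F(\|\omega\|>R)\le s^2\},\qquad K(s)=R(s)+\ell(s).
\]

\begin{lemma}\label{lem:degree}
Suppose Condition \ref{C1} holds.
\begin{enumerate}
\item For every $\theta>0$, we have $k(s)=O(K(s^{1+\theta}))$ as $s\to0$.
\item If $a=1\vee A_0D$ is finite, then $k(s)\le C(a/s^2)\log(ea/s^2)$ for all $s\in(0,1]$, with a universal constant $C$.
\end{enumerate}
\end{lemma}

For Mat\'ern kernels, $K(s)\asymp s^{-1/\nu}$. For the Gaussian and rational quadratic kernels, whose spectral tails are exponentially small, $K(s)\asymp\ell(s)$.

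\section{CONFIDENCE REGIONS UNDER SEQUENTIAL SAMPLING}\label{sec:seq}

\subsection{Methodology}

Let $w_n(x)$ be the half-width of any band given below, and put $L_n=\sup_{x\in\Omega}\{\mu_n(x)-w_n(x)\}$. Following \citet{TW}, who use the best observed value in place of $L_n$, we define
\[
CR_n=\{x\in\Omega:\mu_n(x)+w_n(x)\ge L_n\},\qquad CI_n=\Big[L_n,\ \sup_{x\in\Omega}\{\mu_n(x)+w_n(x)\}\Big].
\]
Whenever $|\Delta_n|\le w_n$ on $\Omega$, we have $x_{max}\in CR_n$ and $f(x_{max})\in CI_n$.

There are two kinds of guarantee. The first covers one stopping time, as in \eqref{eq:TW}. The second covers all $n$ at once, so that a point excluded from some $CR_n$ can be discarded for good. The first does not imply the second, because the time at which a band first fails is not a stopping time.

\subsection{Theory}

\begin{theorem}[Uniform error bounds for sequential sampling]\label{thm:main}
There is a universal constant $C$ such that the following hold for every continuous centered Gaussian process with variance at most one, every $\tau\ge0$, every algorithm and every $t>0$. Write $k=k(\sigma_n(x))$ and $\ell=\ell(\sigma_n(x))$.
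\begin{enumerate}
\item For every stopping time $T$, with probability at least $1-e^{-t^2/2}$, for $n=T$ and all $x\in\Omega$,
\[
|\Delta_n(x)|\le\sigma_n(x)\Big(\sqrt{2p\log k}+C\sqrt{p\log\log(16k)}+t\Big).
\]
\item With probability at least $1-e^{-t^2/2}$, for all $n\ge0$ and all $x\in\Omega$,
\[
|\Delta_n(x)|\le\sigma_n(x)\Big(\sqrt{2p\log k+2\log\ell}+C\sqrt{p\log\log(16k\ell)}+C\sqrt p\,t\Big).
\]
\end{enumerate}
\end{theorem}

Part 2 rests on the following counterpart of Theorem \ref{thm:fixed}.

\begin{theorem}\label{thm:all}
In the notation of \eqref{eq:notation}, let $t>0$ and put
\[
u=\sqrt{t^2+2\log\big(4m(1+j\log_2(1/s))\big)},\qquad r=\eta(5+3t).
\]
For every algorithm, with probability at least $1-e^{-t^2/2}$,
\[
\sup_{n\ge0}M_n\le(2m)^{1/j}(u+r)+r .
\]
\end{theorem}

Theorems \ref{thm:fixed} and \ref{thm:all} contain no unspecified constants. Given upper bounds on $E_k(\Omega)$, one can divide the error probability among several choices of $(k,j,s)$ and use the narrowest resulting band at each point.

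Inserting Part 2 of Lemma \ref{lem:degree} into Theorem \ref{thm:main} gives a direct comparison with \eqref{eq:TW}.

\begin{corollary}\label{cor:TW}
Suppose Condition \ref{C1} holds with $\alpha=1$, and put $\lambda=\log\big(e(1\vee A_0D)/\sigma_T^2(x)\big)$. With probability at least $1-e^{-t^2/2}$, for all $x\in\Omega$,
\[
|\Delta_T(x)|\le\sigma_T(x)\Big(\sqrt{2p\lambda}+C\sqrt{p\log(e\lambda)}+t\Big),
\]
where $C$ is universal.
\end{corollary}

Since $\lambda\le3(1\vee\log(A_0D))\,\ell(\sigma_T(x))$, this implies \eqref{eq:TW} with a universal constant. The product of logarithms has become a sum, and $t$ is no longer multiplied by $\sqrt\ell$.

With noise and a stationary unit-variance process, $\sigma_n^2(x)\ge\tau^2/(\tau^2+n)$; see \eqref{eq:CS}. Part 1 of Lemma \ref{lem:degree} then yields the next result.

\begin{corollary}\label{cor:noise}
Consider the Gaussian kernel with $\tau>0$ and a fixed confidence level. There is an inflation factor $(1+o(1))\sqrt{2p\log\log n}$ that is valid at every stopping time. There is an inflation factor $(1+o(1))\sqrt{2(p+1)\log\log n}$ that is valid for all $n$ simultaneously.
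\end{corollary}

For Mat\'ern kernels, applying Theorem \ref{thm:all} locally gives a factor whose leading term never exceeds that of a union bound over $n$ points, whatever the dimension.

\begin{theorem}\label{thm:matern}
Consider a Mat\'ern kernel. Let $\kappa=1$ if $\tau=0$, and $\kappa=p/(2\nu+p)$ if $\tau>0$. For every $\theta>0$ there is a constant $C$, depending only on $\theta,\tau,\Omega$ and the kernel, with the following property. For every algorithm and every $t>0$, with probability at least $1-e^{-t^2/2}$, for all $n\ge1$ and $x\in\Omega$,
\[
|\Delta_n(x)|\le\sigma_n(x)\Big((1+\theta)\sqrt{2\kappa\log n}+C\big(1+t+\sqrt{\log\ell(\sigma_n(x))}\big)\Big).
\]
\end{theorem}

\section{OPTIMALITY OF THE INFLATION FACTOR}\label{sec:opt}

Fix $\delta\in(0,1)$, and put
\[
S_n(s)=\sup\{|\Delta_n(x)|/\sigma_n(x):x\in\Omega,\ \sigma_n(x)\ge s\},
\]
with $\sup\emptyset=0$. Let $\bs(s)$ be the infimum of all $b$ such that $\PP(S_T(s)>b)\le\delta$ for every algorithm and stopping time. Define $\ba(s)$ in the same way, with $\sup_nS_n(s)$ in place of $S_T(s)$. Any inflation factor that has level $1-\delta$ and is nonincreasing in $s$ is at least $\bs(s)$ or $\ba(s)$, according to the kind of guarantee.

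\begin{condition}\label{C2}
$\Omega$ has nonempty interior, and Condition \ref{C1} holds. After a linear change of coordinates, $F$ has a density that is a nonincreasing function of $\|\omega\|$.
\end{condition}

\begin{theorem}\label{thm:lower}
Suppose Condition \ref{C2} holds, and fix $\theta\in(0,1)$. Put $H_\pm=2p\log K(s^{1\pm\theta})$ and $L=2\log\ell(s)$. The following hold as $s\to0$.
\begin{enumerate}
\item If $\tau>0$, then
\begin{gather*}
(1-o(1))H_-\le\bs^2(s)\le(1+o(1))H_+,\\
(1-o(1))(H_-+L)\le\ba^2(s)\le(1+o(1))(H_++L).
\end{gather*}
\item If $\tau=0$, the same upper bounds hold, and the lower bounds hold after subtracting $L$.
\end{enumerate}
\end{theorem}

Suppose that $\log K(s)$ is a regularly varying function of $\ell(s)$, as it is for all kernels named above. Then we may let $\theta\to0$, and for $\tau>0$ we get
\begin{equation}\label{eq:exact}
\bs^2(s)\sim2p\log K(s),\qquad\ba^2(s)\sim2p\log K(s)+2\log\ell(s).
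\end{equation}
The same holds for $\tau=0$ when $\log K(s)/\log\ell(s)\to\infty$, and in particular for Mat\'ern kernels. Letting $\nu\downarrow1/2$ shows that the constant $2$ in $\sqrt{2p\lambda}$ in Corollary \ref{cor:TW} cannot be lowered under the assumption of \citet{TW}.

For the Gaussian kernel with exact observations, Theorem \ref{thm:lower} leaves a gap of size $L$. The next theorem closes it. Both ends of the gap occur.

\begin{theorem}\label{thm:gauss}
Consider the Gaussian kernel with $\tau=0$, and let $\Omega$ have nonempty interior.
\begin{enumerate}
\item If $p\ge2$, then \eqref{eq:exact} holds.
\item If $p=1$, then $\ba^2(s)\sim2\log\ell(s)$, and $\bs$ is bounded. More precisely, for the kernel $e^{-(x-x')^2/2}$, every algorithm and every $u>0$,
\[
\PP\big(|\Delta_T(x)|>u\,\sigma_T(x)\text{ for some }x\in\Omega\big)\le(1+D/\pi)e^{-u^2/2}.
\]
\end{enumerate}
\end{theorem}

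\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Kernel & Noise & $\bs^2(s)$ & $\ba^2(s)$\\
\midrule
Mat\'ern, $\nu>0$ & $\tau\ge0$ & $2p\ell/\nu$ & $2p\ell/\nu$\\
Gaussian, rational quadratic & $\tau>0$ & $2p\log\ell$ & $2(p+1)\log\ell$\\
Gaussian, $p\ge2$ & $\tau=0$ & $2p\log\ell$ & $2(p+1)\log\ell$\\
Gaussian, $p=1$ & $\tau=0$ & $O(1)$ & $2\log\ell$\\
\bottomrule
\end{tabular}
\caption{Optimal squared inflation factors to first order, with $\ell=\log(e/s)$.}\label{tab}
\end{table}

\begin{corollary}\label{cor:n}
If $\Omega$ has nonempty interior, the constants $p$ and $p+1$ in Corollary \ref{cor:noise} and the constant $\kappa$ in Theorem \ref{thm:matern} cannot be lowered.
\end{corollary}

All our lower bounds are attained by nonadaptive designs, and their proofs apply to one-sided bands as well.

\section{CONCLUSIONS AND DISCUSSION}\label{sec:dis}

The inflation factor in Bayesian optimization is controlled by the polynomial degree needed to resolve the sample path. Validity at all iterations costs an additional $2\log\ell$ under the root. For kernels satisfying Condition \ref{C2} with regularly varying $\log K$, both statements are exact to first order whenever there is noise.

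Without noise, one case remains open in this class. For kernels other than the Gaussian one in which $\log K$ is comparable to $\log\ell$, such as the rational quadratic kernel, our bounds on the squared factor differ by $2\log\ell$. We also give no lower bounds outside Condition \ref{C2}, although the upper bounds apply there. Finally, all results assume a known prior, and we have not studied the numerical performance of the explicit bands.

\begin{thebibliography}{99}
\bibitem[Adler and Taylor(2007)]{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem[Awerbuch and Kleinberg(2008)]{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 74:97--114, 2008.
\bibitem[Bloom et~al.(2012)]{BBCL} T. Bloom, L. P. Bos, J.-P. Calvi and N. Levenberg. Polynomial interpolation and approximation in $\mathbb C^d$. \emph{Ann. Polon. Math.}, 106:53--81, 2012.
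\bibitem[Boucheron et~al.(2013)]{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Hu and Simchi-Levi(2026)]{HS} H. Hu and D. Simchi-Levi. Tight sequential confidence intervals for online kernel regression. arXiv:2611.19772, 2026.
\bibitem[Lederer et~al.(2019)]{Lederer} A. Lederer, J. Umlauft and S. Hirche. Uniform error bounds for Gaussian process regression with application to safe control. In \emph{NeurIPS}, 2019.
\bibitem[Montanari(2008)]{Montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 19:385--403, 2008.
\bibitem[Raghavendra and Tan(2012)]{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem[Srinivas et~al.(2010)]{Srinivas} N. Srinivas, A. Krause, S. Kakade and M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. In \emph{ICML}, 2010.
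\bibitem[Tuo and Wang(2020)]{TW} R. Tuo and W. Wang. Uncertainty quantification for Bayesian optimization. arXiv:2002.01569, 2020.
\bibitem[Wendland(2004)]{Wendland} H. Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2004.
\bibitem[Zheng(2026)]{Zheng} Y. Zheng. Posterior-width UCB: nearly tight Bayesian cumulative regret bound via sharp exploration coefficients. arXiv:2612.11358, 2026.
\end{thebibliography}

\appendix

\section{INEQUALITIES FOR GAUSSIAN PROCESSES}

The first lemma collects standard facts; see \citet[Sections 2.5 and 5.4--5.5]{BLM} and \citet[Theorem 1.3.3]{AT}.

\begin{lemma}\label{lem:std}
Let $G$ be a separable, bounded, centered Gaussian process with variances at most $v^2$, and let $Y=\sup|G|$.
\begin{enumerate}
\item $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2v^2/2}$ for $\lambda>0$. Hence $\PP(Y>\E Y+vt)\le e^{-t^2/2}$.
\item $\E Y\le v+C\int_0^v\sqrt{\log N(\epsilon)}\,d\epsilon$, where $N$ is the covering number in the $L^2$ metric and $C$ is universal.
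\item If the index set has at most $m$ elements, then $\E Y\le v\sqrt{2\log(2m)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rem}
For every algorithm, $\E[\|\Delta_n\|_{A,k}\mid\F_n]\le E_k(A)$. Moreover, with probability at least $1-e^{-t^2/2}$,
\[
\sup_n\|\Delta_n\|_{A,k}\le2E_k(A)\big(1+t\sqrt{\pi/2}\big).
\]
\end{lemma}

\begin{proof}
For a fixed design, $Z=\Delta_n+\mu_n$ with independent centered summands. The first claim follows from Jensen's inequality, since $\|\cdot\|_{A,k}$ is a seminorm.

By the Hahn--Banach theorem, $Y=\|Z\|_{A,k}$ is the supremum of the absolute values of countably many linear functionals of $Z$. Each has standard deviation at most $\sqrt{\pi/2}\,\E Y$. Apply Doob's inequality to the exponential of the martingale $\E[Y\mid\F_n]$, with $Y$ appended as its last term. By Lemma \ref{lem:std}, with probability at least $1-e^{-t^2/2}$ all its terms are at most $(1+t\sqrt{\pi/2})\E Y$. Finally, $\|\Delta_n\|_{A,k}\le Y+\E[Y\mid\F_n]$.
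\end{proof}

\begin{lemma}\label{lem:point}
Let $\rho$ be a stopping time, and let $z\in\Omega$ be $\F_\rho$-measurable. On $\{\rho<\infty\}$, for $u>0$,
\[
\PP\Big(\sup_{n\ge\rho}|\Delta_n(z)|>u\,\sigma_\rho(z)\Bigm|\F_\rho\Big)\le2e^{-u^2/2}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_\rho$, relabel time so that $\rho=0$, and fix a horizon $N$. Consider the increments $\mu_n(z)-\mu_{n-1}(z)$ for $1\le n\le N$, followed by $\Delta_N(z)$. Each is centered Gaussian given the past. Their conditional variances are $\sigma_{n-1}^2(z)-\sigma_n^2(z)$ and $\sigma_N^2(z)$, and these add up to the constant $v=\sigma_0^2(z)$.

Interpolate each increment by an independent Brownian bridge, scaled to the same variance. This produces a continuous martingale with total quadratic variation $v$. By the Dambis--Dubins--Schwarz theorem, there is a Brownian motion $B$ with
\[
\Delta_n(z)=B(v)-B(v-\sigma_n^2(z)),\qquad0\le n\le N .
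\]
The process $r\mapsto B(v)-B(v-r)$ is a Brownian motion on $[0,v]$. Its absolute value exceeds $u\sqrt v$ somewhere with probability at most $2e^{-u^2/2}$. Now let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\zeta_1,\dots,\zeta_M$ be jointly Gaussian standard normal variables whose correlations satisfy $\sum_{i,l}\rho_{il}^2\le BM$. If $M/B\to\infty$, then $\max_i\zeta_i\ge(1-o_P(1))\sqrt{2\log(M/B)}$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$, and join $i\ne l$ when $|\rho_{il}|>\gamma$. The average degree of this graph is at most $B/\gamma^2$, and $B\ge1$. By Tur\'an's theorem there is an independent set of size at least $\gamma^2M/(2B)$. By Slepian's inequality, the maximum over this set stochastically dominates the maximum of the variables $\sqrt{1-\gamma}\,g_i+\sqrt\gamma\,g_0$, where the $g_i$ are independent standard normal. Let $\gamma\to0$.
\end{proof}

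\section{PROOFS OF THEOREMS \ref{thm:fixed} AND \ref{thm:all}}

Let $\psi=(\psi_1,\dots,\psi_{m'})^T$ be a basis of the restrictions of $\cP_{jk}$ to $A$, so that $m'\le m$. Put $w_n=\sigma_n\vee s$, which takes values in $[s,1]$. Suppose that points $z_i\in A$ and weights $a_i\ge s$ have the following property: for every $x\in A$,
\begin{equation}\label{eq:span}
\frac{\psi(x)}{w_n(x)^j}=\sum_{i=1}^{m'}c_i(x)\frac{\psi(z_i)}{a_i^j}\quad\text{with }|c_i(x)|\le c .
\end{equation}
For $P\in\cP_k$, the power $P^j$ is a linear combination of the $\psi_i$ on $A$. Hence
\[
\frac{|P(x)|}{w_n(x)}\le(cm)^{1/j}\max_i\frac{|P(z_i)|}{a_i}.
\]
Taking for $P$ a best approximation of $\Delta_n$ on $A$, we obtain
\begin{equation}\label{eq:norming}
M_n\le(cm)^{1/j}\Big(\max_i\frac{|\Delta_n(z_i)|}{a_i}+\frac{\|\Delta_n\|_{A,k}}s\Big)+\frac{\|\Delta_n\|_{A,k}}s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
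Choose $z_1,\dots,z_{m'}$ to maximize the absolute determinant of the matrix with columns $\psi(z_i)/w_n(z_i)^j$. By Cramer's rule, \eqref{eq:span} holds with $a_i=w_n(z_i)$ and $c=1$. Then \eqref{eq:norming} and Lemmas \ref{lem:std} and \ref{lem:rem} give
\[
\E M_n\le m^{1/j}\big(\sqrt{2\log(2m)}+\eta\big)+\eta .
\]
The process $\Delta_n/w_n$ has variance at most one, so the tail bound follows from Lemma \ref{lem:std}. For a stopping time, condition on $\F_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We maintain a list of $m'$ pairs $(z_i,a_i)$, and we track the absolute determinant of the matrix with columns $\psi(z_i)/a_i^j$.

\textbf{Step 1: The exchange rule.}
Start with $a_i=1$ and with points that maximize $|\det(\psi(z_1),\dots,\psi(z_{m'}))|$. Call this maximum $V$; it is positive. At each time $n=0,1,\dots$, check whether replacing some pair by a pair $(x,w_n(x))$ would multiply the absolute determinant by more than $2$. If so, make the replacement, and repeat until none is possible. By continuity, $x$ can be taken as the first suitable point of a fixed countable dense subset of $A$. All choices at time $n$ are therefore $\F_n$-measurable.

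\textbf{Step 2: Counting the pairs.}
All weights are at least $s$, so the absolute determinant never exceeds $Vs^{-jm}$. Hence there are at most $jm\log_2(1/s)$ replacements during the entire run. At most $J=m(1+j\log_2(1/s))$ pairs ever enter the list. When the replacements at time $n$ are finished, Cramer's rule gives \eqref{eq:span} with $c=2$.

\textbf{Step 3: Controlling the errors.}
Number the pairs in their order of entry. Each pair $(z,a)$ enters at a stopping time $\rho$, possibly infinite. It is $\F_\rho$-measurable and satisfies $\sigma_\rho(z)\le a$. By Lemma \ref{lem:point}, outside an event of probability $2Je^{-u^2/2}=\frac12e^{-t^2/2}$, every pair satisfies $|\Delta_n(z)|\le ua$ at all times from its entry onward.

By Lemma \ref{lem:rem}, outside another event of probability $\frac12e^{-t^2/2}$,
\[
\sup_n\|\Delta_n\|_{A,k}/s\le2\eta\big(1+\sqrt{\pi/2}\sqrt{t^2+2\log2}\big)\le r .
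\]
Substituting both bounds into \eqref{eq:norming} completes the proof.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:main}}

In this section, $C$ denotes universal constants. For integers $i,l\ge0$, use the degree $k_i=2^i$, and put
\[
\lambda=\log(e2^{i+l}),\qquad j=p\lceil\lambda^2\rceil,\qquad\eta=\sqrt p,\qquad A=\Omega .
\]
Then $m\le(e(1+jk_i/p))^p\le(3ek_i\lambda^2)^p$. Consequently,
\begin{equation}\label{eq:m}
\log(2m)\le p\log k_i+Cp\log(e\lambda),\qquad(2m)^{1/j}\le1+C/\lambda .
\end{equation}

For Part 1, take $l=0$. Apply Theorem \ref{thm:fixed} with $t^2$ increased by $2\log((i+1)(i+2))$, and with any $s\in(0,1]$ such that $E_{k_i}(\Omega)\le s\sqrt p$. The threshold does not depend on $s$, and $M_T$ increases as $s$ decreases. We may therefore let $s$ decrease to the infimum of its admissible values. The failure probabilities add up to at most $e^{-t^2/2}$. Outside these failures, \eqref{eq:m} gives
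\[
|\Delta_T(x)|/\sigma_T(x)\le\sqrt{2p\log k_i}+C\sqrt{p\log(e\lambda)}+t
\]
for all $i$ and $x$ with $\sigma_T(x)>0$ and $k(\sigma_T(x))\le k_i$. For each $x$, take the least such $i$. Then $k_i<2k$, and Part 1 follows.

For Part 2, put $s=\max\{E_{k_i}(\Omega)/\sqrt p,\ e^{-2^l}\}$, and omit the pairs $(i,l)$ with $s>1$. Apply Theorem \ref{thm:all} with $t^2$ increased by $2\log((i+1)(i+2)(l+1)(l+2))$. The failure probabilities again add up to at most $e^{-t^2/2}$. Since $\log_2(1/s)\le2^{l+1}$,
\[
u^2\le t^2+2p\log k_i+2\log2^l+Cp\log(e\lambda),\qquad r\le C\sqrt p\big(t+\sqrt{\log(e\lambda)}\big).
\]
By \eqref{eq:m}, the threshold in Theorem \ref{thm:all} is at most
\[
\sqrt{2p\log k_i+2\log2^l}+C\sqrt{p\log(e\lambda)}+C\sqrt p\,t .
\]
Given $n$ and $x$ with $\sigma_n(x)>0$, take the least $i$ and $l$ with $k_i\ge k$ and $2^l\ge\ell$. Then $s\le\sigma_n(x)$, $k_i<2k$ and $2^l<2\ell$. This proves Part 2. \qed

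\section{PROOF OF LEMMA \ref{lem:degree}}

We first prove a bound that will also be used on small sets. Let $A$ have diameter at most $D$, and translate so that $0\in A$. Put $\varrho(\omega)=\min\{1,(e\|\omega\|D/k)^k\}$. Suppose that
\[
v^2\ge\int\varrho^2\,dF,\qquad B\ge\int\varrho^2(\|\omega\|D)^\alpha\,dF .
\]
We claim that, with a universal constant $C$,
\begin{equation}\label{eq:Ek}
E_k(A)\le Cv\sqrt{(p/\alpha)\log(e+B/v^2)} .
\end{equation}

In the spectral representation of $Z$, subtract from $e^{\mathrm i\omega^Tx}$ its Taylor polynomial of degree $k$ whenever $\|\omega\|\le k/(eD)$. Call the resulting integrand $h(\omega,x)$, and the resulting process $G$. Then $Z-G$ is a random element of $\cP_k$. Taylor's theorem gives $|h|\le\varrho$ and $\|\nabla_xh\|\le\|\omega\|\varrho$ for $\|x\|\le D$. Since $\min(4,y^2)\le4y^\alpha$ for $y\ge0$,
\[
\Var G(x)\le v^2,\qquad\E(G(x)-G(x'))^2\le4B(\|x-x'\|/D)^\alpha .
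\]
Thus $\log N(\epsilon)\le(Cp/\alpha)\log(e+B/\epsilon^2)$, and Lemma \ref{lem:std} gives \eqref{eq:Ek}.

For Part 1, put $s_1=s^{1+\theta}$ and $k=\lceil e^2DR(s_1)+\ell(s_1)\rceil$. We have $\varrho\le e^{-k}\le s_1$ for $\|\omega\|\le R(s_1)$. So we may take $v^2=2s_1^2$ and a constant $B$. Then $E_k(\Omega)=O(s_1\sqrt{\ell(s_1)})=o(s)$.

For Part 2, use $\varrho^2\le e\|\omega\|D/k$. We may take $\alpha=1$, $v^2=ea/k$ and $B=a$. Then $E_k(\Omega)\le C\sqrt{pa\log(e+k)/k}$, which gives the claim. \qed

\section{PROOF OF THEOREM \ref{thm:matern}}

For $g$ in the RKHS of a kernel, we have
\begin{equation}\label{eq:CS}
g(x)^2\le\sigma_n^2(x)\Big(\|g\|^2+\tau^{-2}\sum_{i\le n}g(x_i)^2\Big).
\end{equation}
When $\tau=0$, we require $g(x_i)=0$ for all $i$ and omit the sum. To see \eqref{eq:CS}, write $\mu_n(x)=\sum c_iy_i$, and let $\Psi_x$ be the kernel section at $x$. Apply the Cauchy--Schwarz inequality to
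\[
g(x)=\Big\langle g,\Psi_x-\sum c_i\Psi_{x_i}\Big\rangle+\sum c_ig(x_i),
\]
using $\sigma_n^2(x)=\|\Psi_x-\sum c_i\Psi_{x_i}\|^2+\tau^2\sum c_i^2$. For a stationary unit-variance kernel, $g=\Psi_x$ gives $\sigma_n^2(x)\ge\tau^2/(\tau^2+n)$.

Now consider a Mat\'ern kernel, and put $\alpha=\nu\wedge1$. We may assume $\theta\le1$.

\textbf{Step 1: An adaptive family of cubes.}
A half-open dyadic cube $Q$ of side $2^{-l}$, $l\ge0$, has \emph{generation} $l$. Let $3Q$ be the concentric cube with three times the side. Call $Q$ \emph{full} at time $n$ if $3Q$ contains more than $\tau^24^{\nu l}$ of the points $x_1,\dots,x_n$, counted with multiplicity. Call $Q$ \emph{active} if it meets $\Omega$ and either has generation $0$ or has a full parent. An active cube stays active. At time $n\ge1$, the number of active cubes of generation $l$ is at most
\begin{equation}\label{eq:count}
C\min\{2^{lp},\ n/(1\vee\tau^24^{\nu l})\}\le Cn^\kappa .
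\end{equation}

\textbf{Step 2: The cube attached to a point.}
Suppose $\sigma_n(x)>0$. Let $Q$ be the largest cube that contains $x$ and is not full, and let $l$ be its generation. Such a cube exists, and it is active. We claim that
\begin{equation}\label{eq:scale}
\sigma_n(x)\ge c2^{-\nu l},\qquad l\le C\ell(\sigma_n(x)).
\end{equation}
For the first bound, apply \eqref{eq:CS} to $g=\varphi(2^l(\cdot-x))$. Here $\varphi$ is smooth, is supported in the open unit ball, and satisfies $0\le\varphi\le1=\varphi(0)$. The RKHS norm is equivalent to the Sobolev norm of order $\nu+p/2$, so $\|g\|^2\le C4^{\nu l}$. The support of $g$ lies in $3Q$, so the remaining term in \eqref{eq:CS} is at most $4^{\nu l}$.

For the second bound, let $l\ge1$, and let $Q'$ be the parent of $Q$, which is full. The average of the observations in $3Q'$ predicts $Z(x)$ with mean squared error at most $C2^{-\alpha l}+4^{-\nu(l-1)}$. Hence $\sigma_n^2(x)\le C2^{-\alpha l}$.

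\textbf{Step 3: Local error bounds.}
Put $k=\lfloor\nu\rfloor+1$. Since $\alpha<2\nu<2k$, we may take $v^2=B=Cd^{2\nu}$ in \eqref{eq:Ek} for any set $A$ of diameter at most $d$. Thus $E_k(A)\le Cd^\nu$.

Divide each cube into $2^{pl_0}$ equal subcubes. Choose the constant $l_0$ so that, in every generation $l$, the intersection $A$ of $\Omega$ with a closed subcube satisfies $E_k(A)\le\theta s$, where $s=c2^{-\nu l}\le1$. Choose the constant $j$ so that $(2m)^{1/j}\le1+\theta$.

Number the cubes of generation $l$ in their order of activation, breaking ties in a fixed order. The $i$th cube becomes active at a stopping time $\rho$. Given $\F_\rho$, the rest of the run is an algorithm for the Gaussian process $\Delta_\rho$. By Lemma \ref{lem:rem}, the expected approximation error of $\Delta_\rho$ on $A$ is at most $E_k(A)$. We may therefore apply Theorem \ref{thm:all} conditionally on each subcube, with $\eta=\theta$ and with $t^2$ replaced by
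\[
t^2+2(1+\theta)\log i+4\log(l+1)+C .
\]
For $C$ large enough, the failure probabilities add up to at most $e^{-t^2/2}$. Otherwise, at all times $n\ge\rho$ and all points of $\Omega$ in the cube,
\[
\frac{|\Delta_n(x)|}{\sigma_n(x)\vee s}\le(1+C_0\theta)\sqrt{2\log i}+C\big(1+t+\sqrt{\log(l+1)}\big),
\]
where $C_0$ is universal. Apply this to the cube from Step 2, and use \eqref{eq:count} and \eqref{eq:scale}. Renaming $\theta$ completes the proof. \qed

\section{PROOFS OF THEOREM \ref{thm:lower} AND COROLLARY \ref{cor:n}}

The upper bounds follow from Theorem \ref{thm:main} and Lemma \ref{lem:degree}, because $K(s)\ge\ell(s)\to\infty$. For the lower bounds, we may assume that $[0,c_0]^p\subset\Omega$ and that $F$ has density $\phi(\|\omega\|)$ with $\phi$ nonincreasing. Write $\ell=\ell(s)$. Let $N(s)$ be the largest number of points in $\Omega$ whose covariance matrix has all its eigenvalues at least $s^2$.

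\textbf{Step 1: Bounding $N(s)$.}
We show that, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:N}
\log N(s)\ge(p-o(1))\log K(s^{1-\theta}).
\end{equation}
The argument uses Fourier bounds of the kind found in \citet[Chapter 12]{Wendland}. For a grid of spacing $h$, integrating over $[-\pi/h,\pi/h]^p$ gives
\begin{equation}\label{eq:grid}
\Var\sum_ac_aZ(ha)=\int\Big|\sum_ac_ae^{\mathrm iha^T\omega}\Big|^2F(d\omega)\ge(2\pi/h)^p\phi(\pi\sqrt p/h)\sum_ac_a^2 .
\end{equation}

Put $s_1=s^{1-\theta}$, and suppose that $R(s_1)\ge2$. The set $\{\|\omega\|>R(s_1)/2\}$ has mass greater than $s_1^2$. By Markov's inequality, the set $\{\|\omega\|>Cs_1^{-2/\alpha}\}$ has mass at most $s_1^2/2$. So one of $O(\ell)$ shells $\{\rho<\|\omega\|\le2\rho\}$, with $\rho\ge R(s_1)/2$, has mass at least $cs_1^2/\ell$. For this shell, $\rho^p\phi(\rho)\ge cs_1^2/\ell$. Taking $h=\pi\sqrt p/\rho$ in \eqref{eq:grid} gives $N(s)\ge cR(s_1)^p$ for small $s$.

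Next take a grid of $q^p$ points with $h=c_0/q$. The density is bounded below on some cube $[0,c]^p$. The integral over this cube in \eqref{eq:grid} is the $p$th tensor power of a one-dimensional quadratic form, which we now bound.

Let $g(z)=\sum_{a<q}c_az^a$. For $\omega\in[0,c/q]$, the nodes $z_b=e^{\mathrm ih(\omega+bc/q)}$, $0\le b<q$, are separated by at least $c'/q^2$ when $q$ is large. Lagrange interpolation gives
\[
\Big(\sum_ac_a^2\Big)^{1/2}\le\sup_{|z|=1}|g(z)|\le(Cq^2)^q\sum_b|g(z_b)| .
\]
Squaring and integrating over $\omega$ shows that the covariance matrix of the grid has eigenvalues at least $e^{-Cq\log q}$. The choice $q=\lfloor\ell/\log^2\ell\rfloor$ gives $N(s)\ge q^p$ for small $s$. The two bounds together prove \eqref{eq:N}.

\textbf{Step 2: Exact observations.}
Take $N=N(s)$ points as in the definition of $N(s)$. Each has conditional variance at least $s^2$ given any subset of the others.

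If we observe these points in turn, the variables $\Delta_{i-1}(x_i)/\sigma_{i-1}(x_i)$ are independent standard normal. Hence $\ba^2(s)\ge(2-o(1))\log N$.

For $\bs$, put the points in a uniformly random order. Let $a_n$ be the expected logarithm of the conditional variance of point $n+1$, given the first $n$ points. Then $-2\ell\le a_n\le0$. By exchangeability,
\[
a_n-a_{n+1}=-\E\log(1-\rho_n^2)\ge\E\rho_n^2,
\]
where $\rho_n$ is the conditional correlation of points $n+1$ and $n+2$ given the first $n$. So $\E\rho_n^2\le4\ell/N$ for some $n\le N/2$. Hence there is a fixed design for which the standardized errors at the remaining $M\ge N/2$ points satisfy $\sum_{i,l}\rho_{il}^2\le5\ell M$. If $N/\ell\ge\log\ell$, Lemma \ref{lem:max} gives
\[
\bs^2(s)\ge(2-o(1))\log(N/\ell).
\]
If $N/\ell<\log\ell$, the asserted lower bound is trivial. Together with \eqref{eq:N}, this proves Part 2.

\textbf{Step 3: Noisy observations.}
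Put $s'=s^{1-\theta/2}$. Take $N=N(s')$ points whose covariance matrix $\Sigma$ has eigenvalues at least $s'^2$. By \eqref{eq:N}, applied with $\theta/2$, we have $2\log N\ge(1-o(1))H_-$.

Observe each point $r=\lceil\tau^2/s'^2\rceil$ times. The posterior covariance matrix $(\Sigma^{-1}+r\tau^{-2}I)^{-1}$ has its eigenvalues in $[\tau^2/(2r),\tau^2/r]$. For small $s$, the variances are therefore at least $s'^2/4\ge s^2$. The correlation matrix has norm at most $2$, so Lemma \ref{lem:max} applies with $B=2$. This gives $\bs^2(s)\ge(2-o(1))\log N$.

For $\ba$, fix $\gamma\in(0,1)$ and proceed in rounds. In each round, pick among the $N$ points one with the largest posterior variance $v$, and observe it $r=\lceil\tau^2/(\gamma^2v)\rceil$ times. This design is nonadaptive. Each round divides the determinant of the posterior covariance matrix by
\[
1+rv/\tau^2\le1+\gamma^{-2}+\tau^{-2}.
\]
By Hadamard's inequality, $v^N$ is at least this determinant, which starts at a value of at least $s'^{2N}$. Hence $v\ge s^2$ during the first $M\asymp N\ell$ rounds.

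Let $\zeta_i$ be the standardized error at the chosen point just before round $i$. Let $\iota_i$ be the standardized innovation of the average of the observations in that round. The $\iota_i$ are independent standard normal. The correlation of $\zeta_i$ and $\iota_i$ is at least $(1+\gamma^2)^{-1/2}$, so $\Var(\zeta_i-\iota_i)\le\gamma^2$. It follows that
\[
\max_{i\le M}\zeta_i\ge(1-\gamma-o_P(1))\sqrt{2\log M}.
\]
Letting $\gamma\to0$ gives $\ba^2(s)\ge(2-o(1))\log(N\ell)$. This proves Part 1. \qed

\begin{proof}[Proof of Corollary \ref{cor:n}]
Steps 2 and 3 apply to any point set with the required eigenvalue bound. For a Mat\'ern kernel, \eqref{eq:grid} gives $N$ points with eigenvalues at least $cN^{-2\nu/p}$. The designs for $\bs$ then use at most $N$ observations if $\tau=0$, and $O(N^{1+2\nu/p})=O(N^{1/\kappa})$ observations if $\tau>0$. They produce a standardized error of at least $(1-o_P(1))\sqrt{2\log N}$ at a point where $\ell=O(\log N)$. So $\kappa$ cannot be lowered.

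For the Gaussian kernel with $\tau>0$, use the grid from Step 1, with $N=\ell^{p-o(1)}$. Both designs in Step 3 then use at most $s^{-3}$ observations. Take $s=n^{-1/3}$, so that $\log\ell\sim\log\log n$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:gauss}}

We may assume that the kernel is $e^{-\|x-x'\|^2/2}$ and that $0$ is an interior point of $\Omega$. In this section, $\alpha$ and $\beta$ are multi-indices. We can write
\[
Z(x)=e^{-\|x\|^2/2}G(x),\qquad G(x)=\sum_\alpha\xi_\alpha x^\alpha/\sqrt{\alpha!},
\]
with independent standard normal $\xi_\alpha$. For exact observations, $Z$ and $G$ have the same standardized errors. Their predictive standard deviations on $\Omega$ differ by a bounded factor. Let $\tilde\Delta$ denote the prediction error of $G$.

\subsection{Dimension $p\ge2$}

Only the lower bounds remain to be proved. Put
\[
q=\lfloor\ell/\log^2\ell\rfloor,\qquad Q=(2p+1)q,\qquad h=Q^{-2},\qquad I=\{0,\dots,q-1\}.
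\]
Below, $o(1)$ in an identity between random variables denotes a centered Gaussian variable whose variance tends to zero, uniformly in all indices.

\textbf{Step 1: Divided differences.}
Consider a divided difference of order $a\le Q$ with nodes in $[0,hQ]$, possibly repeated. It maps $z^{a+r}$ to $0$ if $r<0$, to $1$ if $r=0$, and to a number of size at most $\binom{a+r}{r}(hQ)^r$ if $r>0$. Hence $\sqrt{a!}$ times the divided difference of $z^{a+r}/\sqrt{(a+r)!}$ has size at most
\[
\binom{a+r}{r}^{1/2}(hQ)^r\le\big(hQ\sqrt{Q+1}\big)^r\le(2Q^{-1/2})^r .
\]
Therefore any tensor divided difference of $G$ of order $\alpha\in\{0,\dots,Q\}^p$ with such nodes, multiplied by $\sqrt{\alpha!}$, equals $\xi_\alpha+o(1)$.

Let $\zeta_\alpha$ be this variable for the nodes $0,h,\dots,\alpha_dh$ in each coordinate $d$. In one dimension, the matrix expressing $(\zeta_a)$ in terms of $(\xi_a)$ is the identity plus diagonals of norm at most $(2Q^{-1/2})^r$, $r\ge1$. Taking tensor products, we find that $\sum c_\alpha(\zeta_\alpha-\xi_\alpha)=o(1)$ uniformly over unit vectors $(c_\alpha)$.

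Let $\Lambda\subset\{0,\dots,Q\}^p$ be a lower set, meaning that $\beta\le\alpha\in\Lambda$ implies $\beta\in\Lambda$. The observations on $h\Lambda$ span the same space $V_\Lambda$ as $\{\zeta_\alpha:\alpha\in\Lambda\}$. It follows that, for $\alpha\notin\Lambda$, the projection of $\xi_\alpha$ onto $V_\Lambda$ is $o(1)$.

\textbf{Step 2: The design.}
Let $\alpha_{-d}$ be $\alpha$ with its $d$th coordinate removed. For an integer $v$ with $2pq\le v<Q$, put
\[
\Lambda_v=\bigcup_{d=1,2}\big\{\alpha:\alpha_{-d}\in I^{p-1},\ 0\le\alpha_d<v-2|\alpha_{-d}|\big\}.
\]
These are lower sets, and they increase with $v$. They contain $I^p$, because $v-2|\beta|>q$ for $\beta\in I^{p-1}$. We observe the designs $h\Lambda_v$ in turn.

Fix $v$ and $i\in I^p$. Put $w_a(z)=\prod_{b=0}^{a-1}(z-bh)$, and let $w_\beta$ denote the corresponding tensor product. Newton's formula in the coordinates $2,\dots,p$ gives
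\[
G(z,hi_{-1})=\sum_{\beta\le i_{-1}}w_\beta(hi_{-1})G_\beta(z),
\]
where $G_\beta$ is the divided difference of order $\beta$ in those coordinates.

Put $a_\beta=v-2|\beta|$. The values $G_\beta(bh)$ with $0\le b<a_\beta$ lie in $V_{\Lambda_v}$. The error of polynomial interpolation at these nodes is $w_{a_\beta}(z)$ times a divided difference of $G_\beta$ of order $a_\beta$. Differentiate at $z=hi_1$, which is a zero of $w_{a_\beta}$. By Step 1, modulo $V_{\Lambda_v}$,
\[
\partial_1G(hi)\equiv\sum_{\beta\le i_{-1}}c_\beta\big(\xi_{(a_\beta,\beta)}+o(1)\big),\qquad c_\beta=\frac{w_\beta(hi_{-1})\,w'_{a_\beta}(hi_1)}{\sqrt{\beta!\,a_\beta!}} .
\]
Lowering one coordinate of $\beta$ by one raises $a_\beta$ by two. It multiplies $|c_\beta|$ by at most $h^{-1}\sqrt Q\cdot h^2Q=Q^{-1/2}$. So the term $\beta=i_{-1}$ dominates the sum.

Its index is $\alpha^{(1)}=(v-2|i_{-1}|,i_{-1})$, which lies outside $\Lambda_v$. Define $\alpha^{(2)}$ in the same way, with the first two coordinates exchanging roles. By Step 1 again,
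\begin{equation}\label{eq:grad}
\partial_d\tilde\Delta(hi)=c^{(d)}\big(\xi_{\alpha^{(d)}}+o(1)\big),\qquad|c^{(d)}|\ge e^{-Cq\log q},\qquad d=1,2 .
\end{equation}

\textbf{Step 3: The test points.}
Fix a unit vector $(\lambda_1,\lambda_2)$. Put $\gamma=e^{-C'q\log q}$ with a large constant $C'$, and define
\[
x=hi+\gamma\big(\lambda_1/c^{(1)},\ \lambda_2/c^{(2)},\ 0,\dots,0\big).
\]
This point lies in $\Omega$ for small $s$. We have $\tilde\Delta(hi)=0$, and the second derivatives of $\tilde\Delta$ have bounded variances near $0$. Taylor's theorem and \eqref{eq:grad} give
\[
\tilde\Delta(x)=\gamma\big(\lambda_1\xi_{\alpha^{(1)}}+\lambda_2\xi_{\alpha^{(2)}}+o(1)\big).
\]
The predictive standard deviation at $x$ is thus of order $\gamma$, and it exceeds $s$ for small $s$. There are $q^{p+1}$ pairs $(v,i)$, so the $o(1)$ terms change the maximum over these pairs by $o_P(\sqrt{\log q})$.

As $(v,i_{-1})$ varies, $\alpha^{(1)}$ takes $q^p$ distinct values. Choose $(v,i_{-1})$ to maximize $\xi_{\alpha^{(1)}}$. As $i_1$ then varies, $\alpha^{(2)}$ takes $q$ distinct values. None of these is an index of the first kind, because its first coordinate is less than $q$. Choose $i_1$ to maximize $\xi_{\alpha^{(2)}}$. By independence, the standardized error at the resulting point is at least
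\[
\big(\lambda_1\sqrt p+\lambda_2-o_P(1)\big)\sqrt{2\log q}.
\]
Taking $(\lambda_1,\lambda_2)$ proportional to $(\sqrt p,1)$ gives $\ba^2(s)\ge(2(p+1)-o(1))\log q$.

If $v$ is fixed, the first choice ranges over $q^{p-1}$ values. The same argument, with $\sqrt{p-1}$ in place of $\sqrt p$, gives $\bs^2(s)\ge(2p-o(1))\log q$. Since $\log q\sim\log\ell$, Part 1 follows.

\subsection{Dimension $p=1$}

The RKHS of $G$ is the Fock space, with norm $\|\sum c_az^a\|^2=\sum a!\,c_a^2$. In this space, multiplication by $z$ is adjoint to differentiation. Hence, for real $x$ and every entire $g$ with $(z-x)g$ in the space,
\begin{equation}\label{eq:fock}
\|(z-x)g\|^2=\|g\|^2+\|g'-xg\|^2\ge\|g\|^2 .
\end{equation}

Fix a design with distinct points, and let $w(z)=\prod_i(z-x_i)$. The process $Y=\tilde\Delta/w$ is smooth, and its RKHS norm is $g\mapsto\|wg\|$. Therefore
\begin{align*}
\Var Y(x)&=\sup\{g(x)^2:\|wg\|\le1\}>0,\\
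\Var(Y'(x)\mid Y(x))&=\sup\{g'(x)^2:g(x)=0,\ \|wg\|\le1\}.
\end{align*}
If $g=(z-x)g_1$, then $g'(x)=g_1(x)$, and $\|wg_1\|\le\|wg\|$ by \eqref{eq:fock}. So the second variance is at most the first.

Their ratio is the variance of the derivative of the unit-variance process $\zeta=Y/\sqrt{\Var Y}$. Hence $\Var\zeta'\le1$. By Rice's formula, the expected number of upcrossings of $u$ by $\zeta$ on an interval of length $D$ is
\[
\frac{e^{-u^2/2}}{2\pi}\int\sqrt{\Var\zeta'(x)}\,dx\le\frac D{2\pi}e^{-u^2/2}.
\]
The probability that $\zeta$ exceeds $u$ at the left endpoint is at most $\frac12e^{-u^2/2}$. The same bounds hold for $-\zeta$. Away from the design, $|\zeta|=|\Delta_n|/\sigma_n$. This proves the stated tail bound for fixed designs, and conditioning on $\F_T$ proves it in general.

Finally, $\Var Z^{(n)}(x)=(2n-1)!!\le2^nn!$. Polynomial interpolation at $n$ distinct points thus shows that the predictive standard deviation is at most $(\sqrt2D)^n/\sqrt{n!}$ on $\Omega$. Repeated points do not change the posterior. So only the first $O(\ell)$ distinct posteriors have $\sup_x\sigma_n(x)\ge s$. Apply the tail bound at the stopping times at which they appear, and take a union bound. This gives $\ba^2(s)\le2\log\ell+O(1)$. The matching lower bound is Part 2 of Theorem \ref{thm:lower}. \qed

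\end{document}
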